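\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sm}{\operatorname{Sm}}
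\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title{Ind-smoothness is a Nisnevich local property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra is called ind-smooth if it is a filtered colimit of smooth algebras. We decide whether this property is local. Over an arbitrary base ring, we prove that it is local for the Zariski and Nisnevich topologies, and that it satisfies Beauville--Laszlo gluing. For algebras with noetherian spectrum, it can be tested on the henselian local rings. In contrast, it is not local for the \'etale topology: it fails to descend along every nontrivial finite separable extension of fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An algebra $A$ over a ring $R$ is \emph{ind-smooth} if it is a filtered colimit of smooth $R$-algebras. This condition is the usual means of extending theorems about smooth schemes, for instance on their $K$-theory or on torsors, to rings that are not of finite type. By Popescu's theorem \cite{Pop86}, every regular homomorphism of noetherian rings is ind-smooth. Many examples of interest are not noetherian. Valuation rings containing $\Q$ are ind-smooth over $\Q$ by Zariski's local uniformization \cite{Zar}, and perfect valuation rings of characteristic $p$ are ind-smooth over $\mathbb{F}_p$ by the work of Temkin \cite{Tem}, see \cite{AD}. We refer to \cite{Pop21} and \cite{Lyu} for further results and applications.

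The problem addressed in this paper is whether an algebra that is locally ind-smooth must be ind-smooth. As far as we know, this has remained open even for the Zariski topology. We show that the answer is positive for the Zariski and Nisnevich topologies, and negative for the \'etale topology.

\subsection{Why is locality an issue?}
For noetherian rings, Popescu's theorem identifies ind-smoothness with regularity, and the latter is visibly local. No such description is available in general, and the definition is global. It requires that every solution in $A$ of a finite system of polynomial equations be induced by a solution in a smooth algebra. Given an open cover of $\Spec A$, one obtains one smooth algebra for each member of the cover. These algebras have unrelated dimensions and come with no gluing data.

There is also a good reason to expect a negative answer. The parallel property of being pro-\'etale is not Zariski local on the target, by an example of de Jong \cite[Example 4.1.12]{BS}. What makes the smooth case different is the freedom to increase the relative dimension.

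\subsection{Why the Nisnevich topology?}
Suppose that a system of equations defines a scheme that is smooth outside a hypersurface $f=0$. Then an approximate solution modulo a large power of $f$ can be corrected to an exact one. It is therefore enough to understand $A[1/f]$ and the quotients $A/f^nA$. An \'etale neighborhood of the hypersurface has the same quotients as $A$, and this leads to the Nisnevich topology.

A general \'etale cover changes the residue fields. In that case, the Galois group permutes the prime divisors through a point of a smooth scheme, and the resulting permutation modules give an obstruction to descent.

\subsection{Outline and main results}
Section \ref{sec:models} introduces finitely presented models of an algebra and their smooth loci. Section \ref{sec:gluing} contains the main construction, which turns a model that is smooth along a hypersurface into a model that is also smooth on the complement. Its first consequence is the following.

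\begin{thm}[Theorem \ref{thm:formal}]
Let $R$ be a ring, let $A$ be an $R$-algebra, and let $f\in A$. Let $A'$ be a flat $A$-algebra such that $A/fA\to A'/fA'$ is bijective, or suppose that $f$ is a nonzerodivisor and let $A'$ be the $f$-adic completion of $A$. If $A[1/f]$ and $A'$ are ind-smooth over $R$, then so is $A$.
\end{thm}

In Section \ref{sec:descent} we deduce our main result. Recall that an \'etale homomorphism $A\to A'$ is a \emph{Nisnevich cover} if every prime of $A$ has a prime of $A'$ above it with the same residue field.

\begin{thm}[Theorems \ref{thm:nis} and \ref{thm:points}]\label{thm:intro}
Let $R$ be a ring, and let $A$ be an $R$-algebra.
\begin{enumerate}
\item If $A\to A'$ is a Nisnevich cover, then $A$ is ind-smooth over $R$ if and only if $A'$ is.
\item If the topological space $\Spec A$ is noetherian, then $A$ is ind-smooth over $R$ if and only if the henselization $A_\fp^h$ is ind-smooth over $R$ for every prime $\fp$.
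\end{enumerate}
\end{thm}

Part (1) makes no finiteness or reducedness assumption on $R$ or $A$. Part (2) applies to many rings that are not noetherian, such as algebras of finite type over valuation rings of finite rank, and perfections of noetherian rings.

In Section \ref{sec:etale} we attach a $k$-algebra $A_M$ to every finite Galois extension $l/k$ and every $\mathrm{Gal}(l/k)$-lattice $M$. It is a twisted form of a monoid algebra, and we determine exactly when it is ind-smooth.

\begin{thm}[Theorem \ref{thm:lattice}, Corollary \ref{cor:fail}]
The algebra $A_M$ is ind-smooth over $k$ if and only if $M$ is a direct summand of a permutation lattice. Consequently, for every finite separable field extension $k'/k$ with $k'\neq k$, there is a $k$-algebra $A$ such that $A\otimes_kk'$ is ind-smooth over $k'$, while $A$ is not even a filtered colimit of regular noetherian rings.
\end{thm}

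For the extension $\C/\R$, one can take the graded ring
\[
A=\R\oplus\bigoplus_{\gamma\in\Q_{>0}}\big(\R[x,y]/(x^2+y^2-1)\big)\,t^\gamma .
\]
We also construct a local algebra that is not ind-smooth although its henselization is, see Example \ref{exm:hens}. Hence one cannot restrict to maximal ideals in Theorem \ref{thm:intro}(2).

\subsection{Relation to earlier work}
We indicate the origin of the ideas that we use.
\begin{enumerate}
\item The correction of approximate solutions by Newton's method goes back to Tougeron, Artin \cite{Art}, and Elkik \cite{Elk}. The use of a symmetric algebra in Lemma \ref{lem:pres} is due to Elkik.
\item The closest precedents of Proposition \ref{prop:key} are the lifting and desingularization lemmas in the proofs of Popescu's theorem, see \cite{Pop86}, \cite{Swa}, \cite{Spi}, and the chapter \emph{Smoothing Ring Maps} of \cite{Sta}. They were adapted to valuation rings in \cite{Pop21}. In the usual form of these lemmas, the hypersurface is defined by an element of the base ring whose annihilators are assumed to stabilize. For descent we need arbitrary elements of $A$, and we need to retain the smooth locus of a given model. We achieve both by means of the deformation to the normal cone \cite[Chapter 5]{Ful}.
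\item The reduction of Nisnevich descent on affine schemes to neighborhoods of principal hypersurfaces appears in the work of Asok, Hoyois, and Wendt \cite{AHW}. We prove the version that we need in Lemma \ref{lem:nbhd}.
\item For the trivial group, Proposition \ref{prop:perm} follows from the description of filtered colimits of free commutative monoids by Grillet \cite{Gri} and Effros, Handelman, and Shen \cite{EHS}. Permutation lattices of divisors are a classical source of obstructions in the birational geometry of tori \cite{CTS}.
\end{enumerate}

\subsection{Outlook}
We leave two questions open. We do not know whether Theorem \ref{thm:intro}(2) holds without a hypothesis on $\Spec A$. We also do not know whether ind-smoothness descends along an \'etale cover such that the residue degrees in each fiber have greatest common divisor $1$. Over a field, Corollary \ref{cor:fail} shows that this condition on the degrees is necessary.

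\subsection{Notation}
All rings are commutative. Smooth and \'etale algebras are finitely presented. Throughout \S\S\ref{sec:models}--\ref{sec:descent}, we fix a ring $R$ and an $R$-algebra $A$, and the words ``smooth'' and ``ind-smooth'' refer to the base $R$.

\medskip
\begin{tabular}{l|l}
$A_f$ & localization $A[1/f]$\\
$D(f)$, $V(f)$ & subsets of $\Spec A$ on which the image of $f$ is invertible, resp.\ vanishes\\
$A_\fp^h$ & henselization of the local ring $A_\fp$\\
$\Sm(B)$ & preimage in $\Spec A$ of the smooth locus of a model $B$\\
$l[N]$ & algebra of a commutative monoid $N$ over a ring $l$
\end{tabular}

\section{Models and their smooth loci}\label{sec:models}

In this section we express ind-smoothness in terms of open subsets of $\Spec A$, and we choose convenient presentations. The material is standard.

\subsection{Models}

\begin{df}
A \emph{model} of $A$ is a finitely presented $R$-algebra $B$ with a homomorphism of $R$-algebras $B\to A$. A \emph{refinement} of $B$ is a model $C$ with a homomorphism of $R$-algebras $B\to C$ compatible with the maps to $A$. We write $\Sm(B)\subset\Spec A$ for the preimage of the locus where $\Spec B$ is smooth. This is an open subset.
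\end{df}

If $A\to A'$ is a homomorphism of $R$-algebras, we also regard a model $B$ of $A$ as a model of $A'$. Its refinements in the latter sense are called \emph{refinements over $A'$}.

\begin{lem}\label{lem:crit}
The following conditions are equivalent.
\begin{enumerate}
\item $A$ is ind-smooth.
\item Every model of $A$ has a smooth refinement.
\item Every model of $A$ has a refinement $C$ with $\Sm(C)=\Spec A$.
\end{enumerate}
\end{lem}
\begin{proof}
The equivalence of (1) and (2) is \cite[Tag 07C3]{Sta}, and (2) implies (3). If $\Sm(C)=\Spec A$, there are $g_1,\ldots,g_r\in C$ and $a_1,\ldots,a_r\in A$ such that each $C_{g_j}$ is smooth and $\sum a_jg_j=1$ in $A$. Then $C[T_1,\ldots,T_r]/(\sum g_jT_j-1)$, with $T_j\mapsto a_j$, is a smooth refinement of $C$.
\end{proof}

By condition (2), filtered colimits and retracts of ind-smooth algebras are ind-smooth. An \'etale algebra over an ind-smooth algebra is ind-smooth, because it descends to a finite stage of the colimit. In particular, ind-smoothness passes to localizations and henselizations.

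\begin{lem}\label{lem:spread}
Let $B$ be a model of $A$, let $S\subset A$ be a multiplicative subset, and let $C$ be a refinement of $B$ over $S^{-1}A$. There are a refinement $C'$ of $B$ over $A$ and an element $y_0\in C'$ with image in $S$ such that
\[
C'[y_0^{-1}]\cong C[y_0,y_0^{-1}],
\]
compatibly with the maps to $S^{-1}A$. In particular, $\Sm(C')$ contains the subset $\Sm(C)$ of $\Spec S^{-1}A$. The image of $y_0$ can be chosen to be a multiple of any given element of $S$.
\end{lem}
\begin{proof}
Write $C=B[y_1,\ldots,y_m]/(P_1,\ldots,P_r)$, and let $a_i/s$ be the image of $y_i$, with $a_i\in A$ and $s\in S$. Let $\widehat{P}_j\in B[y_0,\ldots,y_m]$ be a homogenization of $P_j$ of positive degree. The elements $\widehat{P}_j(s,a_1,\ldots,a_m)$ vanish in $S^{-1}A$. After multiplying $s$ and all the $a_i$ by a sufficiently divisible element of $S$, they vanish in $A$. We take $C':=B[y_0,\ldots,y_m]/(\widehat{P}_1,\ldots,\widehat{P}_r)$, with $y_0\mapsto s$ and $y_i\mapsto a_i$.
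\end{proof}

\subsection{Good presentations}

\begin{lem}\label{lem:pres}
Suppose that $R$ is noetherian. Let $B$ be an $R$-algebra of finite type, and let $f\in B$ be such that $B_f$ is smooth. Then there is a $B$-algebra $B_1$ admitting a retraction $B_1\to B$, together with the following data: a presentation $B_1=R[x_1,\ldots,x_n]/I$, a polynomial $\delta\in R[x]$ lifting a positive power of $f$, elements $F_1,\ldots,F_c\in I$, and an $n\times c$ matrix $L$ over $R[x]$, such that
\begin{equation}\label{eq:pres}
\delta I\subset(F_1,\ldots,F_c)+I^2
\quad\text{and}\quad
JL\equiv\delta\cdot 1_c \pmod I,
\end{equation}
where $J:=(\partial F_i/\partial x_j)$.
\end{lem}
\begin{proof}
Write $B$ as a quotient of a polynomial ring in $r$ variables by an ideal $\fa$, and set $B_1:=\Sym_B(\fa/\fa^2)$ with its augmentation. We have $(\fa/\fa^2)_f\oplus\Omega_{B_f/R}\cong B_f^r$. Hence $(B_1)_f$ is smooth, and its module of differentials is free of rank $r$.

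For any presentation $B_1=R[x]/I$, the conormal sequence is split exact after inverting $f$, so $(I/I^2)_f\oplus(B_1)_f^r$ is free. After adding $r$ variables that map to zero, we may assume that $(I/I^2)_f$ is free. Choose $F_1,\ldots,F_c\in I$ forming a basis of it. The splitting of the conormal sequence gives a right inverse of $J$ over $(B_1)_f$. Clearing denominators yields \eqref{eq:pres}.
\end{proof}

\section{Gluing along a hypersurface}\label{sec:gluing}

A refinement of a model $B$ that is smooth at a given point can be singular at points where $B$ was smooth. This is the obstacle to treating the members of a cover one at a time. We remove it in Proposition \ref{prop:key}.

The proof has two steps. We first replace the equations of the refinement by congruences modulo a power of $f$. This produces a model that is smooth on $D(f)$, but on which the equations of $B$ hold only approximately. We then restore these equations by an \'etale extension.

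In \S\ref{ssec:tubes} and \S\ref{ssec:newton}, the ring $R$ is noetherian, and we fix $B=R[x]/I$ together with $\delta$, $F=(F_1,\ldots,F_c)$, and $L$ satisfying \eqref{eq:pres}. We also fix an integer $e\geq2$ such that
\begin{equation}\label{eq:ann}
\operatorname{Ann}_B(\delta^{e})=\operatorname{Ann}_B(\delta^{e+1}).
\end{equation}

\subsection{Deformation to the normal cone}\label{ssec:tubes}

\begin{const}\label{const:tube}
Let $C$ be a $B$-algebra of finite type. Write $C=P/K$, where $P:=R[x,y_1,\ldots,y_m]$ and $I\subset K$. Consider the extended Rees algebra
\[
\cD_C:=P[\tau,K/\tau]\subset P[\tau,\tau^{-1}].
\]
Let $v=(v_1,\ldots,v_n)$ and $v'=(v_1',\ldots,v_m')$ be new variables. The substitution $x\mapsto x+\tau v$, $y\mapsto y+\tau v'$ sends $K$ into $\tau C[\tau,v,v']$. Hence it defines a homomorphism of $R[\tau]$-algebras
\[
\sigma\colon\cD_C\to C[\tau,v,v'].
\]
Imposing the relation $\tau=\delta^{e+1}$, we obtain from $\sigma$ a homomorphism
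\[
D_C:=\cD_C/(\tau-\delta^{e+1})\longrightarrow
\widetilde{D}_C:=C[\tau,v,v']/\big(\tau-\delta(x+\tau v)^{e+1}\big)
\]
of $R$-algebras of finite type. Observe that
\begin{equation}\label{eq:open}
D_C[\delta^{-1}]\cong P[\delta^{-1}].
\end{equation}

For $C=B$ we take $m=0$. There are evident homomorphisms $D_B\to D_C$ and $\widetilde{D}_B\to\widetilde{D}_C$, and they are compatible with $\sigma$.
\end{const}

\begin{lem}\label{lem:tube}
Let $\fq$ be a prime of $\widetilde{D}_C$ that contains $\tau$ and lies over a point at which $C$ is smooth. Then $D_C\to\widetilde{D}_C$ is flat at $\fq$, and $D_C$ is smooth at the prime below $\fq$.
\end{lem}
\begin{proof}
Since $\tau\in\fq$, the preimage of $\fq$ under $P\to D_C\to\widetilde{D}_C$ is the given point of $\Spec C\subset\Spec P$, and it contains $\delta$. Choose $h\in P$ outside this prime and generators $\kappa_1,\ldots,\kappa_s$ of $K_h$ whose Jacobian matrix has rank $s$ at every point of $\Spec C_h$.

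The algebra $P_h[\tau,u_1,\ldots,u_s]/(\kappa_j-\tau u_j)$ is smooth over $R[\tau]$. This is clear where $\tau$ is invertible, and it follows from the Jacobian criterion where $\tau$ vanishes. In particular, $\tau$ is a nonzerodivisor in this algebra, which is therefore equal to $(\cD_C)_h$. We obtain
\[
(D_C)_h\cong P_h[u_1,\ldots,u_s]/(\kappa_j-\delta^{e+1}u_j).
\]
At a prime containing $\delta$, the Jacobian matrix of these equations with respect to $(x,y)$ is that of the $\kappa_j$. This proves the smoothness.

Modulo $\tau$, the map $\sigma$ becomes the homomorphism $C_h[u]\to C_h[v,v']$ given by the Jacobian matrix of the $\kappa_j$. It corresponds to a surjection of vector bundles, so it is flat. As $\tau$ is a nonzerodivisor in both $\cD_C$ and $C[\tau,v,v']$, the local criterion shows that $\sigma$ is flat at $\fq$. We conclude by base change.
\end{proof}

\subsection{Newton's method}\label{ssec:newton}

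\begin{const}\label{const:newton}
Let $w=(w_1,\ldots,w_c)$ be new variables, and set $z:=x+\delta^eLw$. Taylor's formula gives
\[
F(z)=F+\delta^eJLw+\delta^{2e}Q,
\]
where the entries of $Q$ belong to the ideal $(w)^2$ of $R[x,w]$. In $D_B$ we have the vector $F/\tau$ and, by \eqref{eq:pres}, the matrix $H:=(JL-\delta\cdot1_c)/\tau$. Since $\tau=\delta^{e+1}$ in $D_B$, we have
\begin{equation}\label{eq:Phi}
F(z)=\delta^{e+1}\Phi,\qquad\text{where }\ \Phi:=w+F/\tau+\delta^eHw+\delta^{e-1}Q\in D_B[w]^c .
\end{equation}
For $C$ as in Construction \ref{const:tube}, we set
\[
E_C:=D_C[w]/(\Phi)\quad\text{and}\quad\widetilde{E}_C:=\widetilde{D}_C\otimes_{D_C}E_C .
\]
Let $\fb\subset E_B$ be the ideal generated by the elements $g(z)$ for $g\in I$. As $F(z)=0$ in $E_B$, the first relation in \eqref{eq:pres} implies
\begin{equation}\label{eq:b}
\delta(z)\,\fb\subset\fb^2 .
\end{equation}
\end{const}

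The next lemma says that $z$ satisfies all the equations of $B$ near $\tau=0$, and not only the equations $F$.

\begin{lem}\label{lem:newton}
Let $O$ be the local ring of $\widetilde{E}_B$ at a prime containing $\tau$. Then $\fb O=0$.
\end{lem}
\begin{proof}
Let $d:=\delta(x+\tau v)\in O$ be the image of $\delta\in D_B$, and let $d_0\in O$ be the image of $\delta\in B$. Since $d^{e+1}=\tau$, the element $d$ lies in the maximal ideal. Modulo $d$, the derivative of $\tau-\delta(x+\tau v)^{e+1}$ with respect to $\tau$ is $1$, and $\partial\Phi/\partial w$ is the identity matrix. Hence $O$ is a localization of an \'etale $B[v]$-algebra. In particular, it is flat over $B$.

We have $d_0\equiv d$ modulo $d^{e+1}$ and $\delta(z)\equiv d$ modulo $d^e$. As $e\geq2$, the elements $d$, $d_0$, and $\delta(z)$ generate the same ideal of $O$. Every element of $I$ is divisible by $\delta^{e+1}$ in $D_B$, and $z\equiv x$ modulo $\delta^e$ in $E_B$. Therefore $\fb O\subset d^eO$. Together with \eqref{eq:b}, this gives
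\[
d\,\fb O\subset\fb^2O\subset d^{e-1}\cdot d\,\fb O ,
\]
so $d\,\fb O=0$ by Nakayama's lemma.

Thus every element of $\fb O$ has the form $d_0^e\beta$ with $d_0^{e+1}\beta=0$. By \eqref{eq:ann} and the flatness of $O$ over $B$, we have $d_0^e\beta=0$.
\end{proof}

\subsection{The gluing theorem}
The ring $R$ is again arbitrary.

\begin{df}
Let $f\in A$. We call a homomorphism $A\to A'$ an \emph{$f$-neighborhood} if the maps
\[
A/f^nA\to A'/f^nA'\quad(n\geq1)\qquad\text{and}\qquad A\to A'\times_{A'_f}A_f
\]
are bijective. In this case, we regard $V(f)$ also as a subset of $\Spec A'$.
\end{df}

This notion is unchanged if $f$ is replaced by a positive power.

\begin{exm}\label{exm:nbhd}
A flat homomorphism $A\to A'$ that is bijective modulo $f$ is an $f$-neighborhood. Indeed, by d\'evissage, the map $T\to T\otimes_AA'$ is bijective for every $f$-power torsion module $T$. It suffices to apply this to $A/f^nA$ and to the kernel and cokernel of $A\to A_f$.

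If $f$ is a nonzerodivisor, the map from $A$ to its $f$-adic completion $A'$ is an $f$-neighborhood, as in \cite{BL}. In this case, $A\to A_f$ and $A'\to A_f'$ are injective and have the same cokernel.
\end{exm}

\begin{prop}\label{prop:key}
Let $B$ be a model of $A$, and let $f\in B$ be such that $B_f$ is smooth. Let $\iota\colon A\to A'$ be an $f$-neighborhood, let $C$ be a refinement of $B$ over $A'$, and let $U\subset\Sm(C)$ be a quasi-compact open subset of $\Spec A'$. Then $B$ has a refinement $E$ over $A$ such that
\[
\Sm(E)\supset D(f)\cup\big(U\cap V(f)\big).
\]
\end{prop}
\begin{proof}
\emph{Step 1: Reductions.} Choose finitely many $g_j\in C$ such that each $C_{g_j}$ is smooth and the images of the $g_j$ have no common zero on $U$. The homomorphism $B\to C$ and the elements $f$ and $g_j$ descend to a finitely generated subring $R_0\subset R$. After enlarging $R_0$, the smoothness of $B_f$ and of the $C_{g_j}$ descends too. We regard $A$ and $A'$ as $R_0$-algebras. A solution of the problem over $R_0$ gives one over $R$ by base change, so we may assume that $R$ is noetherian.

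Let $B_1$ be as in Lemma \ref{lem:pres}. By means of the retraction, $B_1$ is a refinement of $B$, and $C$ is a refinement of $B_1$ over $A'$. Hence we may assume that $B=B_1$, and use the notation of \S\ref{ssec:tubes} and \S\ref{ssec:newton}.

\emph{Step 2: The homomorphism $D_C\to A$.} Let $a\in A^n$ be the image of $x$, and let $b'\in(A')^m$ be the image of $y$. The element $\pi:=\delta(a)$ is a positive power of the image of $f$. Since $A\to A'/\pi^{e+1}A'$ is surjective, there are $b\in A^m$ and $b''\in(A')^m$ such that
\[
\iota(b)=b'+\pi^{e+1}b''.
\]
Extend $C\to A'$ to a homomorphism $\widetilde{D}_C\to A'$ by $\tau\mapsto\pi^{e+1}$, $v\mapsto0$, and $v'\mapsto b''$. The composite $D_C\to\widetilde{D}_C\to A'$ sends $(x,y)$ to $\iota(a,b)$. By \eqref{eq:open}, there is also a homomorphism $D_C\to A_f$ sending $(x,y)$ to $(a,b)$, and the two homomorphisms agree in $A_f'$. Since $\iota$ is an $f$-neighborhood, they define a homomorphism $D_C\to A$.

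For $g\in I$, the element $g/\tau$ maps to zero in $A_f$ because $g(a)=0$. It maps to zero in $A'$ because $\sigma(g/\tau)$ lies in the ideal $(v)$. Hence it maps to zero in $A$. In particular, this holds for the entries of $F/\tau$ and $H$.

\emph{Step 3: The refinement $E$.} By Step 2 and \eqref{eq:Phi}, setting $w\mapsto0$ defines compatible homomorphisms $E_C\to A$ and $\widetilde{E}_C\to A'$. The matrix $\partial\Phi/\partial w$ maps to the identity matrix over $A$. Therefore $E_C$ is \'etale over $D_C$ at the image of every point of $\Spec A$.

The image of $z$ in $A^n$ is $a$, so $\fb$ maps to zero in $A$. It follows that
\[
E:=E_C/\fb E_C
\]
is a model of $A$, and that $x\mapsto z$ makes it a refinement of $B$.

\emph{Step 4: The smooth locus.} Let $\fp$ be a point of $D(f)\cup(U\cap V(f))$, and let $O$ be the local ring of $E_C$ at the image of $\fp$. By Step 3, it suffices to show that $\fp\in\Sm(D_C)$ and $\fb O=0$.

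Suppose $\fp\in D(f)$. Then $\fp\in\Sm(D_C)$ by \eqref{eq:open}. The element $\delta(z)$ is a unit in $O$, so $\fb O=\fb^2O$ by \eqref{eq:b}. Since $\fb O$ is a proper ideal of a noetherian local ring, it vanishes.

Suppose $\fp\in U\cap V(f)$, and regard $\fp$ as a point of $\Spec A'$. Its image in $\Spec\widetilde{D}_C$ contains $\tau$ and lies over a smooth point of $C$. Let $\widetilde{O}$ be the local ring of $\widetilde{E}_C$ at the image of $\fp$. Lemma \ref{lem:tube} shows that $\fp\in\Sm(D_C)$ and that the local homomorphism $O\to\widetilde{O}$ is flat, hence injective. The ring $\widetilde{O}$ is an algebra over a local ring of $\widetilde{E}_B$ at a prime containing $\tau$. By Lemma \ref{lem:newton} we have $\fb\widetilde{O}=0$, and therefore $\fb O=0$.
\end{proof}

\begin{thm}\label{thm:formal}
Let $f\in A$, and let $A\to A'$ be an $f$-neighborhood. If $A_f$ and $A'$ are ind-smooth, then so is $A$.
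\end{thm}
\begin{proof}
Let $B$ be a model of $A$. It has a smooth refinement over $A_f$. By Lemma \ref{lem:spread}, there are a refinement $B'$ of $B$ over $A$ and an element $y_0\in B'$, mapping to a positive power of $f$, such that $B'_{y_0}$ is smooth. Let $C$ be a smooth refinement of $B'$ over $A'$. Proposition \ref{prop:key}, applied to $B'$, $y_0$, $C$, and $U=\Spec A'$, gives a refinement $E$ with $\Sm(E)=\Spec A$. We conclude by Lemma \ref{lem:crit}.
\end{proof}

The case $A'=A$ of Proposition \ref{prop:key} shows that one can refine a model without losing its smooth points.

\begin{cor}\label{cor:union}
Let $C$ be a refinement of a model $B$ of $A$. Let $U_1\subset\Sm(B)$ and $U_2\subset\Sm(C)$ be quasi-compact open subsets. Then $B$ has a refinement $E$ with $\Sm(E)\supset U_1\cup U_2$.
\end{cor}
\begin{proof}
Choose $f_1,\ldots,f_r\in B$ such that each $B_{f_j}$ is smooth and $U_1\subset\bigcup_jD(f_j)$. Set $C_0:=C$. Applying Proposition \ref{prop:key} to $B$, $f_j$, and $C_{j-1}$, with $A'=A$, we obtain inductively refinements $C_j$ of $B$ such that
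\[
\Sm(C_j)\supset U_2\cup D(f_1)\cup\cdots\cup D(f_j).
\]
We take $E:=C_r$.
\end{proof}

\begin{rmk}
In Corollary \ref{cor:union}, the model $E$ is a refinement of $B$, but it need not be a refinement of $C$. Only the equations of $B$ are restored by Construction \ref{const:newton}.
\end{rmk}

\section{Descent of ind-smoothness}\label{sec:descent}

We now prove Theorem \ref{thm:intro}. The Zariski case comes first, as it is used in the Nisnevich case.

\subsection{Zariski covers}

\begin{prop}\label{prop:zar}
Suppose that $f_1,\ldots,f_r\in A$ generate the unit ideal. If every $A_{f_i}$ is ind-smooth, then so is $A$.
\end{prop}
\begin{proof}
Let $B_0$ be a model of $A$. We construct successive refinements $B_i$ such that $\Sm(B_i)$ contains $D(f_1)\cup\cdots\cup D(f_i)$. The model $B_{i-1}$ has a smooth refinement over $A_{f_i}$. By Lemma \ref{lem:spread}, it has a refinement $C$ over $A$ with $\Sm(C)\supset D(f_i)$. Corollary \ref{cor:union}, applied to $B_{i-1}$ and $C$, produces $B_i$. Since $\Sm(B_r)=\Spec A$, the claim follows from Lemma \ref{lem:crit}.
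\end{proof}

\subsection{Nisnevich covers}

\begin{lem}\label{lem:nbhd}
Let $A\to A'$ be \'etale, and let $\fp'$ be a prime of $A'$ lying over $\fp$ and having the same residue field. There are $f\in\fp$, $h\in A\setminus\fp$, and $g\in A'\setminus\fp'$ such that $A_h\to A'_{gh}$ is an $f$-neighborhood.
\end{lem}
\begin{proof}
We are free to invert finitely many elements outside $\fp$ and $\fp'$. By the local structure of \'etale algebras, we may assume that $A'=(A[t]/(\theta))_q$ for polynomials $\theta$ and $q$, where the derivative of $\theta$ is invertible in $A'$. We may also assume that the residue class of $t$ at $\fp'$ comes from $A$, and then, after a translation, that $t\in\fp'$.

Write $\theta=f+t\theta_1$ with $f\in A$. Then $f\in\fp$, while $\theta_1(0)$ and $q(0)$ lie outside $\fp$. Invert these two elements in $A$, and invert $\theta_1$ in $A'$. Then $t=0$ in $A'/fA'$, and $A/fA\to A'/fA'$ is bijective. Now apply Example \ref{exm:nbhd}.
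\end{proof}

\begin{thm}\label{thm:nis}
Let $A\to A'$ be a Nisnevich cover. Then $A$ is ind-smooth if and only if $A'$ is.
\end{thm}
\begin{proof}
We have already observed that ind-smoothness passes from $A$ to $A'$. Suppose that $A'$ is ind-smooth. Let $W\subset\Spec A$ be the union of the sets $D(a)$ such that $A_a$ is ind-smooth. By Proposition \ref{prop:zar}, the algebra $A_a$ is ind-smooth whenever $D(a)\subset W$. Hence it suffices to show that $W=\Spec A$.

Assume the contrary. Let $\fa$ be the radical ideal defining the complement of $W$, and let $\fp$ be a minimal prime over $\fa$, so that $\fa A_\fp=\fp A_\fp$. Choose a prime $\fp'$ over $\fp$ with the same residue field, and let $f$, $h$, and $g$ be as in Lemma \ref{lem:nbhd}. Since $f\in\fa A_\fp$, we may multiply $h$ by an element outside $\fp$ and assume that $hf\in\fa$. Then $D(hf)\subset W$, so $A_{hf}$ is ind-smooth. The localization $A'_{gh}$ is ind-smooth as well. By Theorem \ref{thm:formal}, the algebra $A_h$ is ind-smooth. This contradicts $\fp\notin W$.
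\end{proof}

\begin{cor}
Let $R\to R'$ be a Nisnevich cover. If $A\otimes_RR'$ is ind-smooth over $R'$, then $A$ is ind-smooth over $R$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:nis} to $A\to A\otimes_RR'$.
\end{proof}

\subsection{Henselian local rings}
The next result does not follow formally from Theorem \ref{thm:nis}, because the neighborhood on which a model acquires a smooth refinement depends on the model.

\begin{thm}\label{thm:points}
Suppose that the topological space $\Spec A$ is noetherian. Then $A$ is ind-smooth if and only if $A_\fp^h$ is ind-smooth for every prime $\fp$.
\end{thm}
\begin{proof}
The condition is necessary. Suppose that it holds, and fix a model of $A$. Among its refinements, choose one, say $B$, for which $\Sm(B)$ is maximal. By Lemma \ref{lem:crit}, it suffices to show that $\Sm(B)=\Spec A$.

Assume the contrary, and let $\fp$ be a generic point of the complement. Choose $g_1,\ldots,g_r\in B$ such that each $B_{g_j}$ is smooth and $\Sm(B)=\bigcup_jD(g_j)$. The ideal of $A_\fp$ generated by the $g_j$ has radical $\fp A_\fp$.

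The model $B$ has a smooth refinement $C$ over $A_\fp^h$. By finite presentation, $C$ is a refinement of $B$ over some \'etale $A_\fp$-algebra $A'$ having a prime over $\fp$ with the same residue field. By Lemma \ref{lem:nbhd}, we may assume that $A_\fp\to A'$ is an $f$-neighborhood for some $f\in\fp A_\fp$. After replacing $f$ by a power, we can write $f=\sum a_jg_j$ with $a_j\in A_\fp$.

Regard $B[T_1,\ldots,T_r]$ as a model of $A_\fp$ by $T_j\mapsto a_j$. The element $\sum g_jT_j$ maps to $f$, and this model becomes smooth after inverting it. Moreover, $C[T_1,\ldots,T_r]$ is a smooth refinement over $A'$. Proposition \ref{prop:key} gives a refinement $E$ of $B$ over $A_\fp$ with $\Sm(E)=\Spec A_\fp$.

By Lemma \ref{lem:spread}, there is a refinement $E'$ of $B$ over $A$ with $\fp\in\Sm(E')$. Every open subset of $\Spec A$ is quasi-compact, so Corollary \ref{cor:union} gives a refinement $E''$ of $B$ with $\Sm(E'')\supset\Sm(B)\cup\{\fp\}$. This contradicts the choice of $B$.
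\end{proof}

\begin{exm}
A Pr\"ufer domain with noetherian spectrum is ind-smooth if and only if its henselian local rings, which are valuation rings, are ind-smooth. This applies in particular to valuation rings of finite rank, over an arbitrary base.
\end{exm}

\section{Failure of \'etale descent}\label{sec:etale}

In this section, we show that Theorem \ref{thm:nis} does not extend to the \'etale topology. We fix a finite Galois extension of fields $l/k$ with group $G$. A \emph{$G$-lattice} is a free abelian group of finite rank with an action of $G$. It is a \emph{permutation lattice} if it has a basis that is stable under $G$.

\subsection{Twisted monoid algebras}

\begin{const}\label{const:AM}
For a $G$-lattice $M$, consider the submonoid
\[
N_M:=\{0\}\cup\{(\gamma,m)\in\Q\oplus M:\gamma>0\}
\]
of $\Q\oplus M$, where $G$ acts trivially on $\Q$. The group $G$ acts on $l[N_M]$ through its actions on $l$ and on $N_M$. We set
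\[
A_M:=l[N_M]^G .
\]
This construction is functorial in $M$. By Galois descent, we have $A_M\otimes_kl^{G'}\cong l[N_M]^{G'}$ for every subgroup $G'\subset G$.

The nonzero elements of $N_M$ span a maximal ideal $\fn$ of $l[N_M]$. We set $\fm:=\fn^G$ and $O_M:=(A_M)_\fm$. The local ring $O_M$ has residue field $k$, and $O_M\otimes_kl\cong l[N_M]_\fn$.
\end{const}

\begin{prop}\label{prop:perm}
If $M$ is a permutation lattice, then $A_M$ is ind-smooth over $k$.
\end{prop}
\begin{proof}
Let $\mu_1,\ldots,\mu_n$ be a $G$-stable basis of $M$, and write $m=\sum m_i\mu_i$ for $m\in M$. The algebra $A_M$ is the filtered union of the algebras $l[N_0]^G$, where $N_0$ runs over the finitely generated $G$-stable submonoids of $N_M$. Fix such an $N_0$. Its nonzero generators have $\gamma>0$, so we can choose positive integers $a$ and then $b$ such that the numbers
\[
\lambda_0:=a\gamma,\qquad
\lambda_i:=a\gamma+m_i\quad(1\leq i\leq n),\qquad
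\lambda_{n+1}:=b\gamma-\lambda_0-\cdots-\lambda_n
\]
are nonnegative integers for all $(\gamma,m)\in N_0$. They define a homomorphism $\lambda\colon N_0\to\N^{n+2}$. Let $\rho\colon\N^{n+2}\to N_M$ be the homomorphism sending the standard generators, in this order, to
\[
(1/b,-\mu_1-\cdots-\mu_n),\quad(1/b,\mu_1),\ \ldots,\ (1/b,\mu_n),\quad(1/b,0).
\]
Then $\rho\lambda$ is the inclusion of $N_0$.

Let $G$ permute the coordinates $1,\ldots,n$ of $\N^{n+2}$ as it permutes the $\mu_i$, and fix the other two. Both $\lambda$ and $\rho$ are equivariant. Hence $l[N_0]^G\to A_M$ factors through $l[\N^{n+2}]^G$. This $k$-algebra is smooth, as it becomes a polynomial ring over $l$. We conclude by Lemma \ref{lem:crit}.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{prop:obs}
If $O_M$ is a filtered colimit of regular noetherian rings, then $M$ is a direct summand of a permutation lattice.
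\end{prop}
\begin{proof}
Set $O':=l[N_M]_\fn$. The domain $l[\Q\oplus M]$ is graded by $\Q$. Taking the nonzero homogeneous component of least degree is multiplicative, and it sends $l[N_M]\setminus\fn$ into $l^\times$. Thus it extends to a $G$-equivariant multiplicative map
\[
\operatorname{in}\colon O'\setminus\{0\}\to l[\Q\oplus M]
\]
that sends units into $l^\times$. Suppose that $u\in O'$ divides a monomial, that is, the image of an element of $N_M$. Then $\operatorname{in}(u)$ is a unit of $l[\Q\oplus M]$. As $\Q\oplus M$ is torsion free, $\operatorname{in}(u)$ is a scalar multiple of a unique group element $\epsilon(u)\in\Q\oplus M$. The map $\epsilon$ is equivariant, takes products to sums, and vanishes on units.

Write $O_M=\colim T_i$ with $T_i$ regular. After localizing, we may assume that the $T_i$ and the maps $T_i\to O_M$ are local. The $G$-Galois extension $O_M\to O'$ descends to a $G$-Galois extension $T_i\to T_i'$ for large $i$, and $O'=\colim T_i'$. The closed fiber of $T_i\to T_i'$ becomes the field $l$ after extending scalars to $k$, so it is a field. Therefore $T_i'$ is a regular local ring, and in particular it is factorial.

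Let $N_0\subset N_M$ be a finitely generated $G$-stable submonoid that generates the group $\Z\oplus M$. Finitely generated commutative monoids are finitely presented. Hence, for large $i$, the map $N_0\to O'$ lifts to an equivariant homomorphism $\alpha$ from $N_0$ to the multiplicative monoid of $T_i'$. Its values are nonzero. Let $\Pi$ be the free abelian group on the finitely many height one primes of $T_i'$ that meet $\alpha(N_0)$. This is a permutation lattice, and taking the divisor of $\alpha$ defines an equivariant homomorphism
\[
\Z\oplus M\to\Pi .
\]

Each of these primes is generated by an element whose image in $O'$ divides a monomial. Applying $\epsilon$ to this image gives an element independent of the generator. We obtain an equivariant homomorphism $\Pi\to\Q\oplus M$. By unique factorization in $T_i'$, the composite $\Z\oplus M\to\Pi\to\Q\oplus M$ is the inclusion. Hence the identity of $M$ factors through $\Pi$.
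\end{proof}

\begin{thm}\label{thm:lattice}
For a $G$-lattice $M$, the following conditions are equivalent.
\begin{enumerate}
\item $A_M$ is ind-smooth over $k$.
\item $A_M$ is a filtered colimit of regular noetherian rings.
\item $M$ is a direct summand of a permutation lattice.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). Condition (2) passes to the localization $O_M$, so it implies (3) by Proposition \ref{prop:obs}. If $M$ is a direct summand of a permutation lattice $\Pi$, then $A_M$ is a retract of $A_\Pi$. Thus (3) implies (1) by Proposition \ref{prop:perm}.
\end{proof}

\subsection{Counterexamples}

\begin{cor}\label{cor:fail}
Let $k_1,\ldots,k_r$ be finite separable extensions of a field $k$ whose degrees have a common divisor greater than $1$. There is a $k$-algebra $A$ such that $A\otimes_kk_j$ is ind-smooth over $k_j$ for every $j$, while $A$ is not a filtered colimit of regular noetherian rings.
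\end{cor}
\begin{proof}
Choose $l/k$ containing all the $k_j$, and write $k_j=l^{G_j}$. Let $\Sigma:=\coprod_jG/G_j$, and let $M$ be the kernel of the augmentation $\Z[\Sigma]\to\Z$. We take $A:=A_M$.

Permutation lattices have vanishing first cohomology. Hence $H^1(G,M)$ is the cokernel of $\Z[\Sigma]^G\to\Z$, which is cyclic of order $\gcd_j[k_j:k]>1$. It follows that $M$ is not a direct summand of a permutation lattice, and Theorem \ref{thm:lattice} gives the second claim.

The subgroup $G_j$ fixes some $s\in\Sigma$, so it permutes the basis $\{[s']-[s]\}_{s'\neq s}$ of $M$. The first claim follows from Proposition \ref{prop:perm}, applied to $l/k_j$.
\end{proof}

The real algebra in the introduction is $A_M$ for the extension $\C/\R$ and the sign representation $M$ of $\Z/2$. We finish with an example over an arbitrary field, which may be algebraically closed.

\begin{exm}\label{exm:hens}
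Let $k_0$ be a field, and set
\[
S:=k_0[s]_{(s)}\quad\text{and}\quad S':=S[y]/(y^2-y-s).
\]
Since $(2y-1)^2=1+4s$ is a unit, $S\to S'$ is a Galois extension with group $G=\Z/2$, acting by $y\mapsto1-y$. Its closed fiber is split, and its generic fiber is a quadratic field extension $l$ of $k:=k_0(s)$.

Let $M$ be the sign representation, and set $A_0:=S'[N_M]^G$. Let $\fq$ be the kernel of the augmentation $A_0\to S$, and let $A$ be the local ring of $A_0$ at the maximal ideal $\fq+(s)$. By Proposition \ref{prop:perm} for the trivial group, $k_0[N_M]$ is ind-smooth over $k_0$. Hence so is
\[
A_0\otimes_SS'\cong S'\otimes_{k_0}k_0[N_M],
\]
and so is its localization $A\otimes_SS'$, which is finite \'etale of degree $2$ over $A$. This extension splits over the closed point of $\Spec A$. Therefore the henselization $A^h$ is ind-\'etale over $A\otimes_SS'$, and it is ind-smooth over $k_0$.

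On the other hand, $A_\fq$ is the ring $O_M$ attached to $l/k$, and $H^1(G,M)=\Z/2$. By Proposition \ref{prop:obs}, the ring $A_\fq$ is not a filtered colimit of regular noetherian rings. Thus $A$ is not ind-smooth over $k_0$.
\end{exm}

\end{document}
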